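\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{The order of the optimal volume in Moser's worm problem in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the least volume $v_d$ of a subset of $\R^d$ that contains a congruent copy of every curve of unit length. We prove that $v_d^{1/d}$ is of order $d^{-3/2}$, whether or not the set is required to be convex. The lower bound is explicit and assumes no regularity of the set. In dimension three we construct a convex set with this property and volume $\pi/54<0.0582$, improving the value $0.0758$ of H{\aa}stad, Linusson, and W\"astlund. We also determine, in every dimension and within a factor $\sqrt{3/2}$, the least length of a curve of unit width.
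\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Moser's worm problem asks for the smallest set that contains a congruent copy of every curve of length one, see \cite[Section 11.4]{BMP}. Following \cite{HLW}, we call such a set a \emph{bag}. The problem is usually considered for convex subsets of the plane. In that case the circular sector of radius $1$ and angle $\pi/6$ is a bag \cite{PW}, every convex bag has area at least $0.239$ \cite{Keller}, and the optimal shape is not known.

In higher dimension even the order of magnitude of the optimal volume is in question. H{\aa}stad, Linusson, and W\"astlund \cite{HLW} constructed a bag of volume about $0.075803$ in $\R^3$ and, for large $d$, bags in $\R^d$ of volume at most
\[
\big(c\sqrt{\log d}\,\big)^d\, d^{-3d/2}.
\]
In the other direction, a convex bag contains a copy of the convex hull of each unit curve. A path made of $d$ orthogonal segments gives in this way the lower bound $1/(d!\,d^d)$. The extremal curves of Nudel'man \cite{Nudelman} improve it only by a factor exponential in $d$. These estimates place the $d$-th root of the optimal volume between $d^{-2}$ and $d^{-3/2}\sqrt{\log d}$.

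Without convexity, lower bounds are more delicate. There are plane sets of measure zero that contain a copy of every polygonal arc \cite{Ward}. Marstrand \cite{Marstrand} proved that a bag cannot have measure zero, but we know of no explicit lower bound for its measure, even in the plane.

The purpose of this paper is to find the correct order, for both versions of the problem. Denote by $v_d$ the infimum of the Lebesgue outer measures of all bags in $\R^d$, by $v_d^{\rm conv}$ the infimum over convex bags, and by $\kappa_d$ the volume of the unit ball.

\begin{theorem}\label{t:main}
For every $d\geq 2$,
\[
\frac{\kappa_d}{(1024\,d)^d}\;\leq\; v_d\;\leq\; v_d^{\rm conv}\;\leq\;\frac{\kappa_d}{2^d\,d!}.
\]
In particular, $v_d^{1/d}$ and $(v_d^{\rm conv})^{1/d}$ lie between two positive constant multiples of $d^{-3/2}$. The lower bound holds even for sets that are only required to accommodate the closed curves of unit length.
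\end{theorem}

In other words, the optimal volume is that of a ball with radius of order $1/d$, and giving up convexity changes this radius by at most a constant factor. We do not determine the sharp constant, nor the value of $v_d$ for any $d\geq2$.

The upper bound is the volume of the ellipsoid with axes of length $1,1/2,\ldots,1/d$. A variant of the construction is also effective in low dimension.

\begin{theorem}\label{t:three}
Let $S\subset\R^2$ be a circular sector of radius $1$ and angle $\pi/6$, with vertex at the origin. Then
\[
\big\{(x,z)\in\R^2\times\R\;:\;0\leq z\leq 1/3,\ \ x\in\sqrt{1-9z^2}\;S\big\}
\]
is a convex bag in $\R^3$. Its volume is $\pi/54<0.0582$.
\end{theorem}

Our last result concerns the shortest curve of given width. This problem was discussed in $\R^3$ by Zalgaller \cite{Zalgaller}, and it is the main ingredient of the high-dimensional construction in \cite{HLW}. Let $\Lambda_d$ be the infimum of the lengths of curves of unit width in $\R^d$, and let $\Lambda_d^{\rm cl}$ be the same infimum for closed curves.

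\begin{theorem}\label{t:width}
For every $d\geq1$,
\[
\sqrt{\frac{d(d+1)(2d+1)}{6}}\leq\Lambda_d\leq d\sqrt{\frac{d+1}{2}},
\qquad
\sqrt{\frac{d(d+1)(d+2)}{3}}\leq\Lambda_d^{\rm cl}\leq (d+1)\sqrt{\frac{d+1}{2}}.
\]
\end{theorem}

The ratio of the two bounds for $\Lambda_d$ is less than $\sqrt{3/2}$. As a corollary, a curve whose convex hull contains a unit ball has length at least $\frac{2}{\sqrt3}\,d^{3/2}$.

The construction of bags is based on a lower bound for a number of switchings: along every curve in $\R^k$, some linear function travels $k$ times between its extreme values. The lower bound in Theorem~\ref{t:main} is obtained from a random tree with infinitely many levels and total length $O(d)$. However the tree is moved, each of its levels has $d$ vertices around which the given set has density less than one.

We mention the earlier work that is closest to our arguments. The statement on switchings (Lemma~\ref{l:switch}) is not new. Results of this kind belong to the theory of $n$-widths \cite{Pinkus}, and a discrete form appears in \cite{CFPTT}. For closed space curves it is a theorem of Wienholtz, which Ghomi \cite{Ghomi} combined with a projection to estimate the width. We iterate Ghomi's projection step, with a number of switchings that grows with the dimension. His bounds in $\R^3$ are slightly better than those of Theorem~\ref{t:width}, because they start from the exact planar results. The estimate $\Lambda_d\geq c\,d^{3/2}/\sqrt{\log d}$ is proved in \cite{HLW}. For the inradius, the order $d^{3/2}$ is due to Nazarov, see \cite{GW}. Thus the point of Theorem~\ref{t:width}, and of the upper bound in Theorem~\ref{t:main}, lies in the constants. Our main contribution is the lower bound in Theorem~\ref{t:main}. The idea of testing $O(d)$ random points against a net of linear maps goes back to Gluskin \cite{Gluskin}, and it is used in \cite{GMP} to bound volume ratios of convex bodies. Here it has to be repeated at all scales, since the set is arbitrary.

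\subsection{Definitions}

A \emph{curve} is a Lipschitz map $\gamma:[0,1]\to\R^d$, not necessarily injective. Its length is $\ell(\gamma)=\int_0^1|\dot\gamma|\,dt$, and it is \emph{closed} if $\gamma(0)=\gamma(1)$. Every continuous path of finite length can be parametrized in this way. For a Lipschitz function $f:[0,1]\to\R$ we set
\[
\osc f=\max f-\min f,\qquad \Var f=\int_0^1|\dot f|\,dt.
\]
The \emph{width} of $\gamma$ is the minimum of $\osc\la\lambda,\gamma\ra$ over all unit vectors $\lambda$.

We say that $\gamma$ \emph{fits} in a set $W\subset\R^d$ if $g(\gamma([0,1]))\subset W$ for some isometry $g$ of $\R^d$. The set $W$ is a \emph{bag} if every curve of length at most one fits in it. We write $B(x,r)$ for the open ball and $|A|$ for the Lebesgue measure of $A$.

\begin{remark}
Isometries are allowed to reverse the orientation. The bags that we exhibit have a hyperplane of symmetry, so the results remain true if only rotations and translations are allowed.
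\end{remark}

\section{Linear functions along a curve}

In this section we attach to every curve an orthonormal basis in which the $k$-th coordinate runs through its whole range at least $k$ times.

\subsection{Lower bound on the number of switchings}

We include a proof of the following known fact.

\begin{lemma}\label{l:switch}
Let $\gamma$ be a curve in a Euclidean space $V$ of dimension $k\geq1$. There is a unit vector $\lambda\in V$ such that $f=\la\lambda,\gamma\ra$ either is constant, or equals alternately its maximum and its minimum at some times $t_0<t_1<\cdots<t_k$. In both cases
\begin{equation}\label{e:var}
\Var f\geq k\,\osc f .
\end{equation}
If $\gamma$ is closed, then $k$ can be replaced by $2\lceil k/2\rceil$ in \eqref{e:var}.
\end{lemma}

\begin{proof}
Assume that $\la\lambda,\gamma\ra$ is nonconstant for every $\lambda\neq0$. Then the functions $c+\la\mu,\gamma\ra$, with $c\in\R$ and $\mu\in V$, form a space of dimension $k+1$. Let $\Sigma$ be its unit sphere for the supremum norm. For $0<\eps<1$ put
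\[
\chi_\eps(s)=\sign(s)\max\{|s|-1+\eps,\,0\}.
\]
The map
\[
\Sigma\to\R^k,\qquad \varphi\mapsto\Big(\int_0^1\chi_\eps(\varphi(t))\,t^i\,dt\Big)_{i=0,\ldots,k-1},
\]
is continuous and odd. By the Borsuk--Ulam theorem it vanishes at some $\varphi_\eps\in\Sigma$.

The function $\chi_\eps\circ\varphi_\eps$ is continuous and not identically zero. If it had fewer than $k$ sign changes, its product with a suitable nonzero polynomial of degree less than $k$ would be nonnegative and would have positive integral. This contradicts the choice of $\varphi_\eps$. Hence there are $k+1$ increasing times at which $\varphi_\eps$ has alternating signs and modulus greater than $1-\eps$.

Let $\eps\to0$ along a sequence for which the functions, the times, and the signs converge. We obtain $\varphi\in\Sigma$ and times $t_0\leq\cdots\leq t_k$ at which $\varphi$ equals alternately $1$ and $-1$. In particular, these times are distinct and $\varphi=c+\la\mu,\gamma\ra$ with $\mu\neq0$. We take $\lambda=\mu/|\mu|$.

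Each of the intervals $[t_{i-1},t_i]$ contributes at least $\osc f$ to $\Var f$, which gives \eqref{e:var}. If $\gamma$ is closed and $k$ is odd, then $|f(t_k)-f(t_0)|=\osc f$, so that $[t_k,1]\cup[0,t_0]$ contributes at least $\osc f$ as well.
\end{proof}

\subsection{An adapted basis}

\begin{proposition}\label{p:basis}
For every curve $\gamma$ in $\R^d$ there is an orthonormal basis $\lambda_1,\ldots,\lambda_d$ such that the numbers $w_k=\osc\la\lambda_k,\gamma\ra$ satisfy
\begin{equation}\label{e:basis}
\sum_{k=1}^d k^2w_k^2\leq\ell(\gamma)^2 .
\end{equation}
If $\gamma$ is closed, then $k^2$ can be replaced by $4\lceil k/2\rceil^2$.
\end{proposition}

\begin{proof}
We choose the vectors in decreasing order of the index. Given $\lambda_{k+1},\ldots,\lambda_d$, let $V$ be their orthogonal complement, which has dimension $k$. Apply Lemma~\ref{l:switch} to the orthogonal projection of $\gamma$ onto $V$, and call $\lambda_k$ the resulting vector. Then $f_k=\la\lambda_k,\gamma\ra$ satisfies $\Var f_k\geq kw_k$. The triangle inequality for the integral of the vector $(|\dot f_1|,\ldots,|\dot f_d|)$ gives
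\[
\ell(\gamma)=\int_0^1\Big(\sum_{k=1}^d\dot f_k^2\Big)^{1/2}dt
\geq\Big(\sum_{k=1}^d(\Var f_k)^2\Big)^{1/2}
\geq\Big(\sum_{k=1}^dk^2w_k^2\Big)^{1/2}.
\]
For closed curves we use the last assertion of the lemma.
\end{proof}

\section{Small bags}

\subsection{The ellipsoid}

\begin{corollary}\label{c:ellipsoid}
The ellipsoid $E_d=\{x\in\R^d:\sum_{k=1}^d(2kx_k)^2\leq1\}$ is a bag. Its volume is $\kappa_d/(2^dd!)$.
\end{corollary}

\begin{proof}
Let $\ell(\gamma)\leq1$. An isometry brings $\gamma$ into the box $\prod_k[-w_k/2,w_k/2]$, with $w_k$ as in Proposition~\ref{p:basis}. By \eqref{e:basis} this box is contained in $E_d$. The semi-axes of $E_d$ are $1/(2k)$, for $k=1,\ldots,d$.
\end{proof}

\subsection{Adding one dimension}

The induction can also be started from any convex bag in lower dimension.

\begin{lemma}\label{l:lift}
Let $d\geq 2$ and let $C\subset\R^{d-1}$ be a convex bag containing the origin. Put $\phi(z)=\sqrt{1-d^2z^2}$. Then
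\[
C^+=\{(x,z)\;:\;0\leq z\leq 1/d,\ \ x\in\phi(z)\,C\}
\]
is a convex bag in $\R^d$.
\end{lemma}

\begin{proof}
For $s,t\geq0$ we have $sC+tC=(s+t)C$, and $sC\subset tC$ when $s\leq t$. Since $\phi$ is concave, $C^+$ is convex.

Let $\ell(\gamma)\leq1$, and take $\lambda$ and $f$ from Lemma~\ref{l:switch} with $k=d$. After an isometry, $\gamma=(\sigma,f)$, where $\sigma$ is a curve in $\R^{d-1}$ and $f$ has range $[0,w]$. As in the proof of Proposition~\ref{p:basis},
\[
1\geq\ell(\sigma)^2+(\Var f)^2\geq\ell(\sigma)^2+d^2w^2 .
\]
Hence $w\leq1/d$ and $\ell(\sigma)\leq\phi(w)$, so that $\sigma$ fits in $\phi(w)C$. Therefore $\gamma$ fits in $\phi(w)C\times[0,w]$. This cylinder is contained in $C^+$ because $\phi$ is decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
Panraksa and Wichiramala \cite{PW} proved that the sector $S$ contains a congruent copy of every plane curve of unit length. The set in the statement is $S^+$, and
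\[
|S^+|=|S|\int_0^{1/3}(1-9z^2)\,dz=\frac{\pi}{12}\cdot\frac29=\frac{\pi}{54}.\qedhere
\]
\end{proof}

\begin{remark}
In general $|C^+|=\frac{\kappa_d}{2d\,\kappa_{d-1}}\,|C|$. Iterating Lemma~\ref{l:lift} from $S$ multiplies the upper bound of Theorem~\ref{t:main} by $2/3$, for every $d\geq2$.
\end{remark}

\subsection{Shortest curves of unit width}

\begin{proof}[Proof of Theorem~\ref{t:width}]
If $\gamma$ has unit width, then $w_k\geq1$ for all $k$ in Proposition~\ref{p:basis}. The lower bounds follow from
\[
\sum_{k=1}^dk^2=\frac{d(d+1)(2d+1)}6,\qquad
\sum_{k=1}^d4\lceil k/2\rceil^2\geq\sum_{k=1}^dk(k+1)=\frac{d(d+1)(d+2)}3 .
\]
To check the inequality, notice that the indices $2m-1$ and $2m$ together contribute $8m^2$ to each side, and that $(d+1)^2\geq d(d+1)$.

For the upper bounds, consider the standard basis $e_0,\ldots,e_d$ of $\R^{d+1}$ inside its affine span, which has dimension $d$. A unit vector parallel to this span has coordinates $\mu_0,\ldots,\mu_d$ with sum zero. Let $w=\max_i\mu_i-\min_i\mu_i$ and $c=(\max_i\mu_i+\min_i\mu_i)/2$. Then
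\[
1=\sum_i\mu_i^2\leq\sum_i(\mu_i-c)^2\leq\frac{(d+1)w^2}{4}.
\]
Thus the polygonal line $e_0e_1\cdots e_d$ has width at least $2/\sqrt{d+1}$. Its length is $d\sqrt2$, and it becomes $(d+1)\sqrt2$ after closing. Rescaling gives both upper bounds.
\end{proof}

\section{Curves that do not fit}

The goal of this section is the following statement.

\begin{proposition}\label{p:escape}
Let $d\geq2$ and let $A\subset\R^d$ be an open set with $|A|\leq8^{-d}\kappa_d$. Then some closed curve of length at most $128\,d$ does not fit in $A$.
\end{proposition}

We first make the set periodic, so that a compact family of isometries suffices. Next we construct the levels of a tree one after the other. Finally we run a closed curve through all its vertices.

\subsection{Densities and isometries}

Consider the open set $\Omega=A+2\Z^d$ and its densities
\[
\rho(x,r)=\frac{|\Omega\cap B(x,r)|}{\kappa_dr^d},
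\]
which are $2\Z^d$-periodic in $x$. The balls $B(x-z,1)$, for $z\in2\Z^d$, are disjoint. Hence
\[
|\Omega\cap B(x,1)|\leq\sum_{z\in 2\Z^d}|A\cap B(x-z,1)|\leq|A|,
\]
and so
\begin{equation}\label{e:start}
\rho(x,1)\leq8^{-d}\qquad\text{for all }x\in\R^d .
\end{equation}

\begin{lemma}\label{l:net}
For $0<\delta<1$ there is a set $\mathcal N$ of at most $(6/\delta)^{3d^2/2}$ isometries with the following property. For every isometry $g$ there are $h\in\mathcal N$ and $z\in2\Z^d$ such that
\[
|g(x)-z-h(x)|\leq\delta\qquad\text{whenever }|x|\leq1 .
\]
\end{lemma}

\begin{proof}
Put $\eps=\delta/2$. For a suitable $z\in 2\Z^d$ we have $g(x)-z=Ux+y$, with $U\in O(d)$ and $y\in[0,2]^d$. It is enough to approximate $U$ in operator norm, and $y$ in Euclidean norm, within $\eps$.

The group $O(d)$ lies in the unit ball of a normed space of dimension $d^2$. By comparison of volumes, a maximal $\eps$-separated subset of $O(d)$ has at most $(1+2/\eps)^{d^2}\leq(3/\eps)^{d^2}$ elements. Every $U$ is within $\eps$ of this subset.

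Divide $[0,2]^d$ into $m^d$ equal cubes, with $m=\lceil\sqrt d/\eps\rceil$. Every $y$ is within $\eps$ of one of their centers. Since $4d\leq3^d$ for $d\geq2$, we have $m\leq2\sqrt d/\eps\leq(3/\eps)^{d/2}$. The total number of pairs is therefore at most $(3/\eps)^{3d^2/2}$.
\end{proof}

\subsection{Construction of the levels}

For $j\geq0$ set
\[
b_j=2^{2j+5},\qquad\theta_j=2^{-2j-8},\qquad\beta_j=2^{-j},
\]
and define radii $R_j$ and thresholds $a_j$ by
\[
R_0=1,\quad R_{j+1}=\theta_jR_j,\qquad a_0=8^{-d},\quad a_{j+1}=a_j\,e^{(\beta_j+4\theta_j)d}.
\]
Since $\sum_j(\beta_j+4\theta_j)=2+\frac1{48}<\log8$, we have
\begin{equation}\label{e:threshold}
a_j<1\qquad\text{for all }j .
\end{equation}

A \emph{level of order $j$} is a finite family $(p_i)_{i\in I}$ of points, not necessarily distinct, such that
\begin{itemize}
\item[(i)] $|p_i|\leq1-R_j$ for every $i\in I$;
\item[(ii)] for every isometry $g$, the inequality $\rho(g(p_i),R_j)\leq a_j$ holds for at least $d$ indices $i$.
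\end{itemize}
By \eqref{e:start}, the family made of $d$ copies of the origin is a level of order $0$.

\begin{lemma}\label{l:step}
Let $(p_i)_{i\in I}$ be a level of order $j$. One can assign to each index $i$ a family of $b_j$ points of $B(p_i,R_j)$, called its children, in such a way that all the children together form a level of order $j+1$.
\end{lemma}

\begin{proof}
We write $b,\theta,\beta,R,a$ for the parameters of index $j$, and $R'=\theta R$, $a'=a_{j+1}$. Set
\[
\delta=\theta R',\qquad s=R'+\delta=(1+\theta)R',\qquad r=(1-2\theta)R .
\]
Notice that $r+s\leq R$. We choose all the children independently, those of $i$ being uniformly distributed in $B(p_i,r)$. Every child $q$ satisfies $|q|\leq1-R+r\leq1-R'$, which is condition (i).

Fix an isometry $h$. We say that a child $q$ is \emph{good for $h$} if
\[
|\Omega\cap B(h(q),s)|\leq a'\kappa_d(R')^d .
\]
By (ii) we can select $d$ indices $i$ with $\rho(h(p_i),R)\leq a$. This selection does not depend on the children. Let $q$ be a child of a selected index $i$. The point $h(q)$ is uniformly distributed in $B(h(p_i),r)$. For every $y\in\R^d$, the probability that $|h(q)-y|<s$ is at most $(s/r)^d$, and it is zero unless $y\in B(h(p_i),R)$. By Fubini's theorem,
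\[
\mathbb E\,|\Omega\cap B(h(q),s)|\leq a\kappa_dR^d\Big(\frac sr\Big)^d
=a\kappa_d(R')^d\Big(\frac{1+\theta}{1-2\theta}\Big)^d
\leq a\,e^{4\theta d}\,\kappa_d(R')^d,
\]
where we used $\theta\leq1/8$. By Markov's inequality, $q$ fails to be good for $h$ with probability at most $e^{-\beta d}$.

The selected indices have $bd$ children in total, and these are independent. If fewer than $d$ of them are good for $h$, then some $(b-1)d$ of them all fail. This has probability at most
\[
\binom{bd}{d}e^{-\beta(b-1)d^2}\leq(eb)^d\,e^{-\beta(b-1)d^2}.
\]

Now let $\mathcal N$ be given by Lemma~\ref{l:net} for our value of $\delta$. Since $d\leq d^2/2$, the probability that some $h\in\mathcal N$ has fewer than $d$ good children is at most $e^{\eta d^2}$, where
\[
\eta=\frac32\log\frac6\delta+\frac12\log(eb)-\beta(b-1).
\]
We have $R'=2^{-(j+1)(j+8)}$, and hence $\delta=2^{-(j^2+11j+16)}$. It follows that $6/\delta\leq2^{j^2+11j+19}$. Also $eb\leq2^{2j+7}$, so that
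\[
\frac32\log\frac6\delta+\frac12\log(eb)\leq\Big(\frac32j^2+\frac{35}2j+32\Big)\log2\leq2j^2+13j+23 .
\]
On the other hand,
\[
\beta(b-1)\geq31\cdot2^j\geq31\Big(1+\frac j2+\frac{j^2}2\Big).
\]
Therefore $\eta<0$, and we can fix the children so that every $h\in\mathcal N$ has at least $d$ good ones.

It remains to check (ii) for an arbitrary isometry $g$. Take $h$ and $z$ from Lemma~\ref{l:net}. For every child $q$ we have $|q|\leq1$, and thus
\[
B(g(q)-z,R')\subset B(h(q),s).
\]
If $q$ is good for $h$, periodicity gives $\rho(g(q),R')=\rho(g(q)-z,R')\leq a'$. This holds for at least $d$ children.
\end{proof}

\subsection{The closed curve}

\begin{proof}[Proof of Proposition~\ref{p:escape}]
Starting from $d$ copies of the origin, we apply Lemma~\ref{l:step} repeatedly and obtain a level of each order. Join every point to each of its children by a segment. Between the orders $j$ and $j+1$ there are $d\,b_0\cdots b_j$ segments, each of length at most $R_j$. Since $b_{i+1}\theta_i=1/2$, their total length is at most
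\[
d\,b_0\prod_{i=0}^{j-1}b_{i+1}\theta_i=32\,d\cdot2^{-j}.
\]
The lengths of all the segments thus add up to at most $64\,d$.

For each $J$, the segments joining the levels of order at most $J$ form a finite connected graph containing the origin. Following each edge twice, we get a closed curve $\gamma_J$, based at the origin, that visits all its vertices. We parametrize $\gamma_J$ on $[0,1]$ with Lipschitz constant at most $128\,d$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a closed curve $\gamma$ with $\ell(\gamma)\leq128\,d$. Each point of each level lies on $\gamma_J$ for all large $J$, and so it lies on $\gamma$.

Suppose that an isometry $g$ maps $\gamma$ into $A$. The image is a compact subset of the open set $\Omega$, and $R_j\to0$. Hence, for large $j$, we have $\rho(g(p),R_j)=1$ at every point $p$ of the level of order $j$. This contradicts (ii) and \eqref{e:threshold}.
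\end{proof}

\begin{remark}
One cannot stop after a number of levels that is independent of $A$. In the plane, the null set of \cite{Ward} has open neighborhoods of arbitrarily small area, and every polygonal arc fits in them.
\end{remark}

\section{The order of the optimal volume}

Let $W\subset\R^d$ be any set in which every closed curve of length at most one fits. Then every closed curve of length at most $128\,d$ fits in the dilated set $128\,d\cdot W$. By Proposition~\ref{p:escape}, each open set containing $128\,d\cdot W$ has measure greater than $8^{-d}\kappa_d$. The outer measure of $W$ is therefore at least $\kappa_d/(1024\,d)^d$. The upper bound for $v_d^{\rm conv}$ is Corollary~\ref{c:ellipsoid}.

Since $d!\geq(d/e)^d$, we have obtained
\[
\frac{1}{1024\,d}\leq\Big(\frac{v_d}{\kappa_d}\Big)^{1/d}\leq\Big(\frac{v_d^{\rm conv}}{\kappa_d}\Big)^{1/d}\leq\frac{e}{2d}.
\]
Together with $\kappa_d^{1/d}\sim\sqrt{2\pi e/d}$, this proves Theorem~\ref{t:main}.

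{\small
\begin{thebibliography}{CFPTT09}

\bibitem[BMP05]{BMP}
P.~Brass, W.~Moser, and J.~Pach, \emph{Research problems in discrete geometry}, Springer, New York, 2005.

\bibitem[CFPTT09]{CFPTT}
I.~Chalendar, E.~Fricain, A.~I. Popov, D.~Timotin, and V.~G. Troitsky, \emph{Finitely strictly singular operators between James spaces}, J. Funct. Anal. \textbf{256} (2009), 1258--1268.

\bibitem[GMP21]{GMP}
D.~Galicer, M.~Merzbacher, and D.~Pinasco, \emph{Asymptotic estimates for the largest volume ratio of a convex body}, Rev. Mat. Iberoam. \textbf{37} (2021).

\bibitem[Gho18]{Ghomi}
M.~Ghomi, \emph{The length, width, and inradius of space curves}, Geom. Dedicata \textbf{196} (2018), 123--143.

\bibitem[GW24]{GW}
M.~Ghomi and J.~Wenk, \emph{Shortest closed curve to contain a sphere in its convex hull}, Bull. Lond. Math. Soc. \textbf{56} (2024), doi:10.1112/blms.13066.

\bibitem[Glu81]{Gluskin}
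E.~D. Gluskin, \emph{The diameter of the Minkowski compactum is roughly equal to $n$}, Funktsional. Anal. i Prilozhen. \textbf{15} (1981), no.~1, 72--73.

\bibitem[HLW01]{HLW}
J.~H{\aa}stad, S.~Linusson, and J.~W\"astlund, \emph{A smaller sleeping bag for a baby snake}, Discrete Comput. Geom. \textbf{26} (2001), 173--181.

\bibitem[Kel26]{Keller}
E.~Keller, \emph{Improved bounds for universal convex covers of unit arcs}, arXiv:2609.21968, 2026.

\bibitem[Mar79]{Marstrand}
J.~M. Marstrand, \emph{Packing smooth curves in $\R^q$}, Mathematika \textbf{26} (1979), 1--12.

\bibitem[Nud75]{Nudelman}
A.~A. Nudel'man, \emph{Isoperimetric problems for the convex hulls of polygonal lines and curves in higher-dimensional spaces}, Mat. Sb. (N.S.) \textbf{96(138)} (1975), 294--313.

\bibitem[PW21]{PW}
C.~Panraksa and W.~Wichiramala, \emph{Wetzel's sector covers unit arcs}, Period. Math. Hungar. \textbf{82} (2021), 213--222.

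\bibitem[Pin85]{Pinkus}
A.~Pinkus, \emph{$n$-widths in approximation theory}, Springer, Berlin, 1985.

\bibitem[War70]{Ward}
D.~J. Ward, \emph{A set of plane measure zero containing all finite polygonal arcs}, Canad. J. Math. \textbf{22} (1970), 815--821.

\bibitem[Zal96]{Zalgaller}
V.~A. Zalgaller, \emph{Extremal problems on the convex hull of a space curve}, Algebra i Analiz \textbf{8} (1996), no.~3, 1--13.

\end{thebibliography}
}

\end{document}
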